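\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{$\mathrm{(\roman{enumi})}$}
\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}\newcommand{\bS}{\mathbb S}
\newcommand{\bfk}{\mathbf k}\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cY}{\mathcal Y}\newcommand{\cL}{\mathcal L}
\newcommand{\cHom}{\mathcal Hom}\newcommand{\pt}{\mathrm{pt}}
\newcommand{\est}{e_{\mathrm{st}}}\newcommand{\egr}{e_{\mathrm{gr}}}
\newcommand{\eps}{\varepsilon}
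\DeclareMathOperator{\MS}{SS}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}

\title{Length distance on Tamarkin's category\\ and stable displacement energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asano and Ike bounded the displacement energy of two compact subsets of a cotangent bundle from below by the torsion of a sheaf. We replace the torsion by a length distance on modules in Tamarkin's category. In an example, the new bound is sharp while no torsion bound exceeds half of it. We also prove that the best torsion bound is exactly the displacement energy after stabilization by exact graphs. The energy after stabilization by a circle and transverse planes lies between this number and its double, and both constants are optimal.
\end{abstract}

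\tableofcontents

\section{Introduction}

This paper concerns the sheaf-theoretic lower bound for displacement energy due to Asano and Ike~\cite{AI20}. We prove a stronger bound, and we determine exactly what bounds of their type measure. The energies involved are defined in Subsection~\ref{ss:energy}, and the results are stated in Subsection~\ref{ss:main}.

\subsection{Displacement energy}\label{ss:energy}

The Hofer norm of a compactly supported Hamiltonian $H=(H_s)_s$ is $\|H\|=\int_0^1\osc H_s\,ds$, where $\osc=\max-\min$. For closed subsets $A,B$ of a symplectic manifold, $e(A,B)\in[0,+\infty]$ is the infimum of $\|H\|$ over such $H$ with $A\cap\phi^H_1(B)=\emptyset$.

Let $M$ be a connected manifold of positive dimension, and let $A,B\subset T^*M$ be compact. Write $0_N$ for the zero-section of $T^*N$ and $\Gamma_{\alpha}$ for the graph of a $1$-form $\alpha$. We consider two stabilized energies:
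\begin{align*}
\est(A,B)&:=\inf_{m\ge0}\ e(A\times0_{S^1}\times\bR^m,\ B\times0_{S^1}\times i\bR^m),\\
\egr(A,B)&:=\inf_{(N,g)}\ e(A\times0_N,\ B\times\Gamma_{dg}).
\end{align*}
The first is computed in $T^*M\times T^*S^1\times\mathbb C^m$. In the second, $N$ is a closed connected manifold and $g\in C^\infty(N)$. One has (see Lemma~\ref{lem:stab} for the first inequality)
\[
\egr(A,B)\le\est(A,B)\le e(A\times0_{S^1},B\times0_{S^1})\le e(A,B).
\]

Let $F\in\cD_A(M)$ and $G\in\cD_B(M)$ be objects of Tamarkin's category over a field, and set $Y=Rq_{\bR*}\cHom^\star(F,G)$. This is a sheaf on $\bR$ with canonical morphisms $\tau_c$ to its translates. The main theorem of Asano--Ike \cite[Theorem~4.18]{AI20} is the \emph{torsion bound}
\begin{equation}\label{eq:AI}
e(A,B)\ge\inf\{c\ge0\mid\tau_c(Y)=0\}.
\end{equation}

\subsection{Main results}\label{ss:main}

We use sheaves of spectra. Let $R$ be an algebra in the Tamarkin category $\cD(\pt)$, whose unit object we denote by $\one$. Examples are fields and the endomorphism algebras of $F$ and $G$ above. Let $d_R$ be the Asano--Ike distance on $R$-modules, so that $d_R(Y,0)$ is the infimum of the $c$ with $\tau_c(Y)=0$.

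\begin{definition}\label{def:length}
The \emph{length distance} between $R$-modules $Y$ and $Y'$ is
\[
\hat d_R(Y,Y'):=\sup_{\eps>0}\ \inf\sum_i d_R(Y_i,Y_{i+1}).
\]
The infimum is over finite sequences of $R$-modules from $Y$ to $Y'$ with $d_R(Y_i,Y_{i+1})\le\eps$ for all $i$.
\end{definition}

In Definition~\ref{def:trace} we attach to $(A,B)$ a class $\cY_R(A,B)$ of $R$-modules, called \emph{traces}. They come from sheaves on finite-dimensional models of the path space of $M$, with microsupport prescribed by $A$ at one end of the path and by $B$ at the other. The objects $Y$ in \eqref{eq:AI} are traces, so our first result refines \eqref{eq:AI}.

\begin{theorem}[see Theorem~\ref{thm:length}]\label{thm:A}
For every $R$ and every $Y\in\cY_R(A,B)$,
\[
e(A,B)\ge\hat d_R(Y,0)\ge d_R(Y,0).
\]
\end{theorem}

The proof follows that of Asano--Ike, but keeps track of the whole path of modules produced by a Hamiltonian isotopy. Our second result turns the torsion bound into an equality.

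\begin{theorem}[see Theorem~\ref{thm:formula}]\label{thm:B}
For all compact $A,B\subset T^*M$,
\[
\egr(A,B)=\max_{R}\ \max_{Y\in\cY_R(A,B)}d_R(Y,0),
\]
and the maximum is attained with $R=\one$. Moreover
\[
\egr(A,B)\le\est(A,B)\le2\,\egr(A,B).
\]
\end{theorem}

The main task is to construct a displacement from torsion. We flow for time $L$ along a bump function and take a generating function of the result. If all traces have torsion less than $c<L$, then a stable cohomotopy Euler class of this function vanishes. This yields a contractible loop of generating functions along which the action of the intersection points drops by $L$ and rises by little more than $c$. Such a loop can be inserted in the direction of $S^1$ at no cost. A Hamiltonian of norm $L$ then removes all intersections.

It is natural to hope that the best torsion bound equals $e(A,B)$, or at least $\inf_Ne(A\times0_N,B\times0_N)$. Our third result shows that both statements are false, and that Theorem~\ref{thm:A} is strictly stronger than all torsion bounds together.

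\begin{theorem}[see Theorem~\ref{thm:example}]\label{thm:C}
There are a closed manifold $M$ and compact sets $A,B\subset T^*M$ such that $\egr(A,B)=1$, whereas
\[
e(A,B)=\est(A,B)=e(A\times0_N,B\times0_N)=2
\]
for every closed connected $N$. Some trace $Y$ of this pair satisfies $\hat d_R(Y,0)=2$.
\end{theorem}

Thus the constant $2$ in Theorem~\ref{thm:B} is optimal. So is the constant $1$, because \eqref{eq:AI} is an equality between positive real numbers in the last example of \cite{AI20}. We do not obtain an exact formula for $\est$ in general. Our proof of the upper bound for $\est$ needs the factor $\mathbb C^m$.

\subsection{Related topics}

The inequality \eqref{eq:AI} quantifies Tamarkin's non-displaceability theorem \cite{Tam,GS14}. The stability theorem behind it was later proved for larger interleaving distances and for restricted oscillation norms \cite{AI24,AI23}, related to the spectral norm \cite{AI24,GV}, and extended to a class of Weinstein manifolds \cite{IK}. For all these interleaving distances, the distance to the zero object is still the torsion. In Floer theory, Dickstein--Ganor \cite{DG} bound the energy of $A\times0_{S^1}$ from below by the torsion of relative symplectic cohomology, extending a result of Varolgunes. Definition~\ref{def:length} is motivated by the difference between coherent and incoherent interleavings, studied by Blumberg--Lesnick \cite{BL} and Lanari--Scoccola \cite{LS}.

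The proof of Theorem~\ref{thm:B} borrows several ideas. Stable displacement by contractible loops is used by Entov--Polterovich \cite[Theorem~2.1]{EP}, following earlier work of Polterovich. Lemma~\ref{lem:free} is in the spirit of Usher's observation that only the values of a Hamiltonian on the moving set matter \cite{Usher}. Our test sheaf imitates a finite stage of the wrapping formula for microlocal projectors \cite{Kuo,KSZ}. Stable cohomotopy sheaves of generating functions are studied by Courte--Shende \cite{CS}, who use them to classify generating functions.

\subsection{Organization}

Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:lower} introduces traces and proves the lower bounds. Section~\ref{sec:upper} constructs displacements and proves Theorem~\ref{thm:B}. Section~\ref{sec:example} is devoted to the example.

\section{Preliminaries on sheaves and generating functions}\label{sec:prelim}

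\subsection{Microsupports of sheaves of spectra (\cite{KS90,RS,Kuo})}

Sheaves take values in the stable $\infty$-category of spectra, and $\bS$ is the sphere spectrum. For a compact pair $(P,P_0)$, the spectrum $\Gamma(P,P_0;\bS)$ computes \v Cech stable cohomotopy. We denote by $\pi$ the projection of a cotangent bundle. The following facts from \cite[Chapter~V]{KS90} hold with these coefficients; see \cite{RS} and \cite[\S2]{Kuo}.

\begin{proposition}\label{prp:SS}
\begin{enumerate}
\item The microsupport of a limit or colimit lies in the closure of the union of the microsupports.
\item If $f$ is proper on $\supp F$, every covector in $\MS(f_*F)$ pulls back at some point to a covector in $\MS(F)$.
\item If $f$ is non-characteristic for $F$, then $f^!F\simeq f^{-1}F\otimes\omega_f$, and $\MS(f^{-1}F)$ consists of pull-backs of covectors in $\MS(F)$.
\item If $\MS(F)\cap(-\MS(G))$ lies in the zero-section, then $\MS(F\otimes G)\subset\MS(F)+\MS(G)$.
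\item If $O$ is an open ball, a sheaf on $O\times X$ microsupported in $0_O\times T^*X$ is pulled back from $X$.
\end{enumerate}
\end{proposition}

\subsection{Tamarkin's category (\cite{Tam,GS14,KSZ})}

Let $(t;\tau)$ be the coordinates of $T^*\bR$, let $\star$ be convolution in $t$ with proper supports, and set $\one=\bS_{[0,\infty)}$. The category $\cD(X)$ consists of the sheaves $F$ on $X\times\bR$ for which $F\star\one\to F$ is an isomorphism. It is stable under colimits, and under inverse images and proper direct images in $X$. We write $\int_XF\in\cD(\pt)$ for the proper direct image to $\bR$.

Let $T_c$ be the translation by $c$ in $t$. Every $F$ with $\MS(F)\subset\{\tau\ge0\}$, in particular every $F\in\cD(X)$, has natural morphisms $\tau_c\colon F\to T_cF$ for $c\ge0$. We use three standard facts.
\begin{itemize}
\item[(T1)] An object of $\cD(X)$ microsupported in $\{\tau=0\}$ is zero. In particular, $Y\in\cD(\pt)$ is zero if $\mu_t(Y):=(\Gamma_{[t,\infty)}Y)_t$ vanishes for all $t$.
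\item[(T2)] If $\MS(F)\subset\{\tau\ge0\}$ and $\tau_c(F)=0$, then $F\in\cD(X)$. Indeed, the cone of $F\star\one\to F$ is constant in $t$, so $\tau_{2c}$ is both zero and invertible on it.
\item[(T3)] A germ of $Y\in\cD(\pt)$ at $t$ extends uniquely to a section over $(-\infty,t]$, and $\tau_c$ sends it to the germ of this section at $t-c$.
\end{itemize}

For an associative algebra $R$ in $(\cD(\pt),\star)$, let $\cD(X;R)$ be the category of right $R$-modules in $\cD(X)$. The microsupport of a module is that of its underlying sheaf, and the operations above lift to modules. We regard a field $\bfk$ as the algebra $\bfk_{[0,\infty)}$; its modules form the usual unbounded Tamarkin category over $\bfk$.

Let $Z\subset T^*X$ be closed and proper over $X$. We write $F\in\cD_Z(X;R)$ if every non-zero covector $(x,t;\xi,\tau)\in\MS(F)$ satisfies $\tau>0$ and $(x;\xi/\tau)\in Z$. Such an $F$ is supported over $\pi(Z)$ by (T1), and every smooth map to $X$ is non-characteristic for it.

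Following \cite{AI20}, modules $Y,Y'\in\cD(\pt;R)$ are \emph{$(a,b)$-interleaved} if $\tau_{a+b}(Y)$ factors through $T_aY'$ and $\tau_{a+b}(Y')$ factors through $T_bY$. The infimum of such $a+b$, with $a,b\ge0$, is the pseudo-distance $d_R(Y,Y')$.

\begin{proposition}[cf.\ {\cite[Proposition~4.15]{AI20}}]\label{prp:htpy}
Let $I$ be an open interval, $f,g\colon I\to\bR_{\ge0}$ continuous, and $Z=\{(s;\sigma)\mid-f(s)\le\sigma\le g(s)\}$. If $\cH\in\cD_Z(I;R)$ and $s<s'$, then $d_R(\cH|_s,\cH|_{s'})\le\int_s^{s'}(f+g)$.
\end{proposition}

\begin{proof}
We give an argument that is visibly $R$-linear. By subdivision we may assume that $f$ and $g$ are constant. Suppose that the non-zero covectors of $\MS(\cH)$ are positive on a vector $w\in\bR_s\times\bR_t$. By the microlocal Morse lemma, convolution with $\bS_{(0,w]}$ kills $\cH$. Hence $\bS_{\{0\}}\leftarrow\bS_{[0,w]}\to\bS_{\{w\}}$ induces an $R$-linear morphism from $\cH$ to its translate by $w$, where both are defined. For $w=(0,c)$ it is $\tau_c$. Convolution with the triangle with vertices $0,w,w+w'$ shows that these morphisms compose additively. With $\ell=s'-s$, the vectors $(\ell,\ell f+\eps)$ and $(-\ell,\ell g+\eps)$ give the required interleavings.
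\end{proof}

\subsection{Sheaf quantization and generating functions}

\begin{theorem}[\cite{GKS}; see \cite{Kuo,KSZ} for the coefficients]\label{thm:GKS}
Let $H\colon T^*M\times I\to\bR$ be compactly supported. There is a sheaf $K$ on $M\times M\times I\times\bR$, with support proper over $M\times I$ for both projections, such that $K|_{s=0}\simeq\bS_{\Delta_M\times\{0\}}$ and the following holds. A covector of $\MS(K)$ with $\tau\ne0$ has the form
\[
\tau\cdot\bigl(\phi^H_s(z),\,-z,\,-H_s(\phi_s^H(z))\,ds,\,dt\bigr),\qquad z\in T^*M,
\]
and a non-zero covector of $\MS(K)$ with $\tau=0$ is conormal to $\Delta_M\times I\times\bR$.
\end{theorem}

A point $(z,\zeta)$ of $X\times\bR^j$ is \emph{fiber-critical} for a function $S$ if $\partial_\zeta S=0$ there. We then set $\iota_S(z,\zeta)=(z;\partial_zS)\in T^*X$.

\begin{theorem}[\cite{Cha,Che}]\label{thm:gf}
Let $X$ be closed, $h\in C_c^\infty(T^*X)$ and $L>0$. There are $k\ge1$ and a smooth family $(S_r)_{r\in[0,L]}$ of functions on $X\times\bR^{2k}$ as follows. The function $S_0$ is $Q=|\zeta_+|^2-|\zeta_-|^2$, where $\zeta_\pm\in\bR^k$, and $S_r=Q$ outside a compact set. The fiber-critical locus of $S_r$ is cut out transversally, $\iota_{S_r}$ maps it diffeomorphically onto $\phi^h_r(0_X)$, and $\partial_rS_r=-h\circ\iota_{S_r}$ on it.
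\end{theorem}

The last equation says that $S_r$ generates the Legendrian lift of the isotopy.

\section{Length distance and displacement energy}\label{sec:lower}

\subsection{Traces}

Fix complete vector fields $X_1,\dots,X_d$ that span $TM$ at every point. Our statements hold for any such choice. For $u\in\bR^d$ put $\varphi^u=\exp(u_dX_d)\circ\dots\circ\exp(u_1X_1)$. Set $M_n=M\times(\bR^d)^n$ and define $q,p_n\colon M_n\to M$ by
\[
q(x,v)=x,\qquad p_n(x,v_1,\dots,v_n)=\varphi^{v_n}\circ\dots\circ\varphi^{v_1}(x).
\]
We embed $M_n$ in $M_{n+1}$ by $v_{n+1}=0$. Consider the fiberwise difference
\[
Z_n=Z_n(A,B):=p_n^*B-q^*A\subset T^*M_n.
\]
It is closed, proper over $M_n$, and lies over $q^{-1}(\pi(A))$. Restricting the covectors of $Z_{n+1}$ to $M_n$ gives $Z_n$, and $Z_0=B-A$.

\begin{definition}\label{def:trace}
For $\cF\in\cD(M_n;R)$, set $\Tr\cF:=\int_M\cF|_{M_0}$. The class $\cY_R(A,B)$ of \emph{traces} consists of the $Y\in\cD(\pt;R)$ such that, for every $n$, one has $Y\simeq\Tr\cF_n$ for some $\cF_n\in\cD_{Z_n}(M_n;R)$.
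\end{definition}

\begin{example}\label{eg:trace}
(i) Let $F$ and $G$ be as in \eqref{eq:AI}. By \cite[Lemma~4.7, Proposition~4.13 and Corollary~4.15]{GS14}, the object $\cHom^\star(q^{-1}F,p_n^{-1}G)$ belongs to $\cD_{Z_n}(M_n;\bfk)$ and restricts to $\cHom^\star(F,G)$ on $M_0$. Hence $Rq_{\bR*}\cHom^\star(F,G)$ is a trace. It is one over $\bfk$, and also over any algebra acting through $F$ or $G$.

(ii) If $M$ is closed and $G\in\cD_B(M;R)$, the objects $p_n^{-1}G$ show that $\int_MG\in\cY_R(0_M,B)$.
\end{example}

\subsection{The energy estimate}

\begin{theorem}\label{thm:length}
If $Y\in\cY_R(A,B)$, then $e(A,B)\ge\hat d_R(Y,0)\ge d_R(Y,0)$.
\end{theorem}

\begin{proof}
The second inequality is the triangle inequality. For the first, suppose that $A\cap\phi_1^H(B)=\emptyset$. It suffices to find modules $(Y_s)_{s\in[0,1]}$ with $Y_0=Y$, $Y_1=0$ and
\begin{equation}\label{eq:path}
d_R(Y_s,Y_{s'})\le\int_s^{s'}\osc H_r\,dr\qquad(s<s').
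\end{equation}

\noindent(a) The map $(y',u)\mapsto(y',\varphi^u(y'))$ is a submersion along $u=0$. So there are an open neighborhood $O$ of $\Delta_M$ and a smooth map $\lambda\colon O\to\bR^d$ with $\varphi^{\lambda(y',y)}(y')=y$ and $\lambda(y,y)=0$.

Divide $[0,1]$ into $n$ equal pieces. Near each piece, take the sheaf $K$ of Theorem~\ref{thm:GKS} for the isotopy restarted at the initial time of that piece. For large $n$, the non-zero covectors of $\MS(K)$ lie over a closed subset of $M\times M$ that contains $\Delta_M$ and is contained in $O$. Outside this subset, $K$ is constant in $s$, hence zero. So $K$ is supported over $O$.

\smallskip\noindent(b) Write $Y=\Tr\cF$ with $\cF\in\cD_{Z_n}(M_n;R)$, and consider the first piece. For $m\in M_{n-1}$ and $(p_{n-1}(m),y)\in O$, set $j(m,y)=(m,\lambda(p_{n-1}(m),y))\in M_n$. Then $p_n\circ j=y$ and $q\circ j=q(m)$. Let $\cH$ be the direct image of
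\[
K(p_{n-1}(m),y,s,t_1)\otimes\cF(j(m,y),t_2)
\]
under $(m,y,s,t_1,t_2)\mapsto(m,s,t_1+t_2)$. This map is proper on the support. The sheaf $\cH$ is an $R$-module, and $\cH|_{s=0}\simeq\cF|_{M_{n-1}}$.

The non-zero covectors of the second factor are $\tau_2(b\,dy-q^*a+dt_2)$ with $\tau_2>0$, $a\in A$ and $b\in B$. Those of the first factor have no $dt_2$-component, so Proposition~\ref{prp:SS}(iv) applies. A sum of two covectors contributes to $\MS(\cH)$ only if $\tau_1=\tau_2$ and its $dy$-component vanishes. If $\tau_1=\tau_2=0$, this forces both covectors to vanish. Otherwise it forces $z=b$ in Theorem~\ref{thm:GKS}. Thus the non-zero covectors of $\MS(\cH)$ are positive multiples of
\[
p_{n-1}^*\phi_s^H(b)-q^*a-H_s(\phi^H_s(b))\,ds+dt .
\]
By Proposition~\ref{prp:htpy}, the modules $Y_s=\Tr(\cH|_s)$ satisfy \eqref{eq:path} on $[0,1/n]$. Moreover $\cH|_{s=1/n}$ satisfies the microsupport condition given by $Z_{n-1}(A,\phi^H_{1/n}(B))$.

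\smallskip\noindent(c) Repeat (b) on the remaining pieces. At the end, $Y_1=\int_M\cF'$ with $\cF'\in\cD_{\phi_1^H(B)-A}(M;R)$. The compact set $\phi_1^H(B)-A$ misses $0_M$. Hence $Y_1=0$ by Proposition~\ref{prp:SS}(ii) and (T1).
\end{proof}

\subsection{Stabilization}

For a function $g$ on a closed connected manifold $N$, set $Y_g:=\int_N\bS_{\{t+g\ge0\}}$.

\begin{lemma}\label{lem:stab}
\begin{enumerate}
\item If $Y\in\cY_R(A,B)$, then $Y\star Y_g\in\cY_R(A\times0_N,B\times\Gamma_{dg})$. Moreover $\egr(A,B)\ge d_R(Y,0)$.
\item If $c>\est(A,B)$, then $e(A\times0_N,B\times\Gamma_{dg})<c$ for some $(N,g)$ such that all critical values of $g$ are even integers.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use the vector fields of the two factors on $M\times N$, so that $(M\times N)_n=M_n\times N_n$. The inverse image of $\cF_n$ under $(m,m',t)\mapsto(m,t+g(p_n(m')))$ has the required microsupport, and its trace is $Y\star Y_g$. Let $x_0$ be a maximum point of $g$. The restriction morphisms
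\[
\bS_{N\times[-g(x_0),\infty)}\to\bS_{\{t+g\ge0\}}\to\bS_{\{x_0\}\times[-g(x_0),\infty)}
\]
show that a translate of $\one$ is a retract of $Y_g$. Hence $d_R(Y\star Y_g,0)\ge d_R(Y,0)$, and Theorem~\ref{thm:length} applies.

(ii) Take a displacing Hamiltonian $H$ on $T^*M\times T^*S^1\times\mathbb C^m$ with $\|H\|<c$. If $m=0$, take $N=S^1$ and $g=0$. Otherwise choose $g$ on $S^m$ with two critical points, equal to $|y|^2$ and to $2\ell-|y|^2$ in two disjoint charts of large radius, with $\ell\in\bZ$ large. All transverse pairs of Lagrangian subspaces are linearly symplectomorphic. So each of the two points of $0_{S^m}\cap\Gamma_{dg}$ has a neighborhood modeled on a large ball of $(\mathbb C^m,\bR^m,i\bR^m)$. Copy $H$ into both neighborhoods. This does not change its norm, and proves the claim with $N=S^1\times S^m$.
\end{proof}

\section{Construction of displacements from torsion}\label{sec:upper}

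\subsection{Deformations that cost no energy}

\begin{lemma}\label{lem:free}
Let $A',B'$ be closed subsets of a symplectic manifold, and let $H$ be compactly supported. If $H_s=0$ on $A'\cap\phi_s^H(B')$ for all $s\in[0,1]$, then $e(A',B')=e(A',\phi^H_1(B'))$.
\end{lemma}

\begin{proof}
Choose a smooth $\vartheta\colon\bR\to\bR$ that vanishes near $0$ and satisfies $|\vartheta(r)-r|\le\eps$. Inside $\supp\vartheta(H)$, the closed sets $A'\times[0,1]$ and $\{(z,s)\mid z\in\phi^H_s(B')\}$ are disjoint. Let $\chi$ be $0$ near the first and $1$ near the second. Put $K=\chi\,\vartheta(H)$ and $G=H-\vartheta(H)$.

Then $\phi^K_s$ fixes $A'$. Also $G_s+K_s=H_s$ near $\phi_s^H(B')$, so $\phi_1^{G+K}(B')=\phi^H_1(B')$. The isotopy $\psi_s=(\phi_s^K)^{-1}\phi_s^{G+K}$ is generated by $G_s\circ\phi_s^K$, which has norm at most $2\eps$. Therefore $e(A',\phi_1^H(B'))=e(A',\psi_1(B'))$ differs from $e(A',B')$ by at most $2\eps$.
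\end{proof}

We need a version without compact support. Let $V$ be a Euclidean space and $E=M\times S^1\times V$, with coordinates $(x,\theta,y)$. Let $W\in C^\infty(E)$, and let $p\colon E\to M$ be a smooth map such that each $p(\cdot,\theta,y)$ is a diffeomorphism. Set
\[
e[p,W]:=e(A\times0_{S^1\times V},\ p^*B+dW).
\]
An \emph{intersection point} of $(p,W)$ is a point of $E$ over which these two sets meet. A smooth family $(p_s,W_s)_{s\in[0,1]}$ is \emph{tame} if there is $C>0$ such that, for $x\in\pi(A)$,
\[
|\partial_sp|+|\partial_yp|\le C,\qquad|\partial_sW|\le C(1+|y|^2),\qquad|\partial_yW|\ge|y|/C-C.
\]

\begin{lemma}\label{lem:tame}
Let $(p_s,W_s)$ be tame.
\begin{enumerate}
\item If $\partial_sp$ and $\partial_sW$ vanish at all intersection points, then $e[p_0,W_0]\le e[p_1,W_1]$.
\item If $p_s=p_0$ and $W_s=W_0+s\,u(\theta)$, then $e[p_0,W_0]\le e[p_1,W_1]+\osc u$.
\end{enumerate}
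\end{lemma}

\begin{proof}
Let $H$ be a displacing Hamiltonian for $(p_1,W_1)$, supported over $\{|y|\le r\}$. Choose a compactly supported $\chi\colon V\to[0,1]$ that equals $1$ near this ball and satisfies $|d\chi|\le\delta/|y|$. Replace $(p_s,W_s)$ by $(p_{s\chi(y)},W_{s\chi(y)})$.

At an intersection point of the new family, $|\partial_yW|$ is bounded by a constant independent of $r\ge1$ and $\delta\le1$, because $B$ is compact. On the other hand, for $|y|\ge1$ it is at least $|y|/C-C-2C\delta|y|$. If $\delta$ is small and $r$ is large, there is therefore no intersection point with $|y|\ge r$. In particular, $H$ is still displacing at $s=1$.

The new sets $p_s^*B+dW_s$ are moved by a Hamiltonian isotopy composed of cotangent lifts and fiberwise translations. Its Hamiltonian vanishes over the points where $\partial_sp$ and $\partial_sW$ vanish. Only a compact part of the moving set lies over $\supp\chi$, so we may cut this Hamiltonian off to compact support. Now (i) follows from Lemma~\ref{lem:free}. In (ii) we may assume $\min u=0$. The Hamiltonian is then a cut-off of $-\chi u$, and its norm is at most $\osc u$.
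\end{proof}

\subsection{A test sheaf}\label{ss:test}

Fix $L>0$ and choose the following data.
\begin{itemize}
\item An integer $n\ge1$ and a compactly supported smooth map $\beta\colon\bR^{nd}\to\bR^{nd}$ with $\beta(0)=0$. We put $p(x,v)=p_n(x,\beta(v))$ and $Z=p^*B-q^*A\subset T^*M_n$.
\item A smooth function $h\colon T^*M_n\to[0,1]$ with $h=1$ on $Z$. We require that $h$ be independent of $v$ for large $|v|$, and supported in a fixed compact set of the remaining variables.
\end{itemize}
Let $X=M\times\bR^{nd}$, with coordinates $z=(x,w)$. We identify $T^*X$ with $T^*M_n$ by the diffeomorphism $(x,w;\xi,\omega)\mapsto(x,-\omega;-\xi,-w)$. For a function $S(z,\zeta)$, set $\hat S=\langle v,w\rangle+S$. The fiber-critical points of $S$ correspond to the points where $\partial_w\hat S=\partial_\zeta\hat S=0$, and there $\iota_S$ is identified with $-d\hat S\in T^*M_n$.

\begin{lemma}\label{lem:gf}
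There is a smooth family $(S_r)_{r\in[0,L]}$ on some $X\times\bR^{2k}$, with $S_0=Q=|\zeta_+|^2-|\zeta_-|^2$, such that:
\begin{enumerate}
\item $-1\le\partial_rS_r\le0$, and $Q-S_L$ has compact support;
\item $\partial_rS_r=-h\circ\iota_{S_r}$ at fiber-critical points;
\item $\iota_Q$ and $\iota_{S_L}$ send the fiber-critical points lying in $\supp(Q-S_L)$ into $\supp h$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $T^*X$, the function $h$ is supported over a compact subset of $X$ and has a complete flow. Replace $X$ by the double of a large compact domain, and cut $h$ off away from $\bigcup_{r\le L}\phi_r^h(0_X)$. Theorem~\ref{thm:gf} gives a family $S'_r$.

Put $h_r=\kappa(\zeta)\,h(z;\partial_zS'_r)$, where $\kappa$ is a compactly supported cut-off function equal to $1$ on the fiber-critical loci. Then $\partial_rS_r'+h_r$ vanishes on these loci. By Hadamard's lemma it equals $-dS_r'(\nu_r)$ for a compactly supported vertical vector field $\nu_r$. Let $\psi_r$ be the flow of $\nu_r$, and set $S_r=S'_r\circ\psi_r$. Then $\partial_rS_r=-h_r\circ\psi_r$. Thus $S_r=Q$ away from the projection of $\supp h$, so we may return to the original $X$, and (i) and (ii) hold.

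Let $(z;0)\notin\supp h$, and let $e_r$ be the fiber-critical point of $S_r$ corresponding to it. Then $\partial_rS_r$ vanishes near the curve $(r,e_r)$. Hence $e_r=e_0$, and $S_r=Q$ near $e_0$ for all $r$. Since $\phi^h_r(0_X)$ agrees with $0_X$ outside $\supp h$, this proves (iii).
\end{proof}

Let $\cG\in\cD(M_n)$ be the direct image of $\bS_{\{\hat S_L\le t<\hat Q\}}$ under the projection forgetting $(w,\zeta)$. This projection is proper on the support. The sheaf being projected is the fiber of $\bS_{\{\hat S_L\le t\}}\to\bS_{\{\hat Q\le t\}}$. Its non-zero covectors are therefore positive multiples of $dt-d\hat S_L$ or $dt-d\hat Q$, and they lie over $\supp(Q-S_L)$. Its support is disjoint from its translate by $L+1$. By Lemma~\ref{lem:gf} we obtain
\begin{equation}\label{eq:G}
\cG\in\cD_{\supp h}(M_n;\one),\qquad\tau_{L+1}(\cG)=0.
\end{equation}

Let $D$ be a compact neighborhood of $\supp(Q-S_L)$. The stalk $(\Tr\cG)_t$ is the stable cohomotopy of the pair
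\begin{equation}\label{eq:pair}
\bigl(D\cap\{S_L\le t\},\ D\cap\{Q\le t\}\bigr),
\end{equation}
and $\tau_c$ acts by restriction. For $t<0$, the coordinate $\zeta_-$ maps this pair to $(\bR^k,\bR^k\setminus0)$. We define the \emph{Euler class} $\mathfrak e_t\in\pi_{-k}(\Tr\cG)_t$ as the pull-back of the generator. It satisfies $\tau_c\mathfrak e_t=\mathfrak e_{t-c}$.

\subsection{Displacement by a loop of generating functions}

\begin{proposition}\label{prp:displace}
Assume that $\mathfrak e_{-c}=0$ for some $0<c<L$. Then there are $m$ and $g\in C^\infty(S^1)$ such that
\[
e(A\times0_{S^1}\times\bR^m,\ B\times\Gamma_{dg}\times i\bR^m)\le L .
\]
Moreover $\egr(A,B)\le L$ and $\est(A,B)\le2L$.
\end{proposition}

\begin{proof}
Fix $c'\in(c,L)$ and put $\eps=\min(1,c'-c)$.

\smallskip\noindent(a) We first realize the vanishing of $\mathfrak e_{-c}$ by a map. Add variables $\zeta'\in\bR^l$, and set $F_0=(\zeta_-,\zeta')$ and $D'=D\times\{|\zeta'|\le1\}$. We claim that for large $l$ there is a smooth map $F\colon X\times\bR^{2k}\times\bR^l\to\bR^{k+l}$, equal to $F_0$ outside $D'$, such that
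\begin{equation}\label{eq:F}
F\ne0\ \text{ on }\{S_L\le-c\},\qquad F_\mu:=(1-\mu)F_0+\mu F\ne0\ \text{ on }\{Q\le-c\}
\end{equation}
for all $\mu\in[0,1]$.

Let $(J,J_0)$ be the product of the pair \eqref{eq:pair}, for $t=-c$, with the pair formed by the unit ball of $\bR^l$ and its boundary. The Euler class of $F_0$ on $(J,J_0)$ is the suspension of $\mathfrak e_{-c}$, so it vanishes. By the exact sequence of the pair, the stable class of $F_0/|F_0|\colon J_0\to S^{k+l-1}$ extends to $J$. For large $l$ we have $\dim J\le2(k+l-1)-2$. By the Freudenthal suspension theorem and the homotopy extension theorem, the map itself then extends to $J$.

Hence $F_0|_{J_0}$ has a nowhere zero continuous extension to $J$. Since $J\cap\partial D'\subset J_0$, Tietze's theorem extends it further to a map that equals $F_0$ outside $D'$. This map satisfies \eqref{eq:F}, and so does a close smooth approximation with the same values outside $D'$.

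\smallskip\noindent(b) We use $F$ to place a function of constant critical value below $S_L+c'$. Add fiber variables $\eta\in\bR^{k+l}$. Choose a compactly supported cut-off function $\chi(\eta)$, equal to $1$ for $|\eta|\le1$, with $|d\chi|\max|F-F_0|<1$. For $\lambda\ge4$ and $0<\delta\le1$, set
\begin{align*}
S_r^+&=S_r-\eps|\zeta'|^2+\lambda|\eta|^2,\qquad Q^+=S_0^+,\\
\Pi_\mu&=\delta\bigl(|\zeta_+|^2+|F_0|^2\bigr)-\lambda\bigl|\eta+F_0+\mu\chi(\eta)(F-F_0)\bigr|^2 .
\end{align*}
The quadratic forms $Q^+$ and $\Pi_0$ are both positive definite on $\{\eta=-F_0\}$ and negative definite on the complementary subspace $\{\zeta_+=0,\ \eta=0\}$. So all their convex combinations are non-degenerate. The difference $\Pi_\mu-\Pi_0$ has compact support. The vector in the last term of $\Pi_\mu$ can replace $\eta$ as a fiber coordinate. It therefore vanishes at the fiber-critical points of $\Pi_\mu$, and so does $\partial_\mu\Pi_\mu$.

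From $|\eta|^2+|\eta+f|^2\ge|f|^2/2$ we get $\Pi_0\le Q^+$. Over $D'$, treating $|\eta|\le1$ and $|\eta|\ge1$ separately, we also get
\[
S_L^++c'-\Pi_1\ \ge\ (S_L+c)+\lambda\min\bigl(1,|F|^2/2\bigr)-\delta\bigl(|\zeta_+|^2+|F_0|^2\bigr).
\]
By \eqref{eq:F}, $S_L+c>0$ on the zero set of $F$. As $D'$ is compact, the right-hand side is positive for $\lambda$ large and then $\delta$ small. The same argument applies to $(Q,F_\mu,\Pi_\mu)$, uniformly in $\mu$. Outside $D'$ we have $\Pi_\mu=\Pi_0$, and either $S_L=Q$ or $|F_0|\ge1$. In the latter case $Q^+-\Pi_0\ge\lambda/2-2$, and we take $\lambda$ so large that this exceeds $L\ge Q-S_L$. Thus $\Pi_1\le S_L^++c'$ and $\Pi_\mu\le Q^++c'$ everywhere.

Let $(P_\mu)_{\mu\in[0,1]}$ be a smooth parametrization of the segment from $Q^+$ to $\Pi_0$ followed by the path $\Pi_\mu$. Then $\partial_\mu P_\mu=0$ at fiber-critical points. Since $S_r\ge S_L$, we have
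\begin{equation}\label{eq:P}
P_\mu\le S_r^++c'\qquad\text{whenever }r=0\text{ or }\mu=1.
\end{equation}

\smallskip\noindent(c) We now form the loop. Write $S^1=\bR/4\bZ$. Let $\kappa\colon\bR\to[0,1]$ be smooth and non-decreasing, equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$. For $\theta\in[0,4]$ put $\kappa_i=\kappa(\theta-i)$ and
\[
\Lambda_{r,\mu}=\begin{cases}
S^+_{r\kappa_0}&(0\le\theta\le1),\\
(1-\kappa_1)S_r^++\kappa_1P_\mu&(1\le\theta\le2),\\
P_{(1-\kappa_2)\mu}&(2\le\theta\le3),\\
Q^+&(3\le\theta\le4).
\end{cases}
\]
The functions
\[
g=L\kappa_3-c'\kappa_1-\tfrac14(L-c')\theta,\qquad u=L(\kappa_0-\kappa_3)
\]
are smooth on $S^1$ and have oscillation at most $L$. Let $V$ have coordinates $y=(v,w,\zeta,\zeta',\eta)$, and set
\[
W_{r,\mu}=\langle v,w\rangle+\Lambda_{r,\mu}+g .
\]
This is the sum of a non-degenerate quadratic form in $y$, depending smoothly on $(r,\mu,\theta)$, and a function with bounded derivatives. So all the families below are tame.

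Move $(r,\mu)$ from $(0,0)$ to $(0,1)$, and then to $(L,1)$. At an intersection point of $(p,W_{r,\mu})$ we have $-dW_{r,\mu}\in p^*B-q^*A$. This means that $\partial_\theta W_{r,\mu}=0$, and that the point is fiber-critical for $\Lambda_{r,\mu}$ with image in $Z$. Since $h=1$ on $Z$, Lemma~\ref{lem:gf}(ii) and step (b) give $\partial_\theta\Lambda_{r,\mu}\le-r\kappa_0'+c'\kappa_1'$ at all such fiber-critical points. Hence, at these points,
\begin{equation}\label{eq:drift}
\partial_\theta W_{r,\mu}\le-r\kappa_0'+L\kappa_3'-\tfrac14(L-c').
\end{equation}
Intersection points thus occur only for $3<\theta<4$, where $W_{r,\mu}$ is independent of $(r,\mu)$. Lemma~\ref{lem:tame}(i) gives $e[p,W_{0,0}]\le e[p,W_{L,1}]$. By \eqref{eq:drift}, the pair $(p,W_{L,1}+u)$ has no intersection point at all. So $e[p,W_{L,1}]\le L$ by Lemma~\ref{lem:tame}(ii).

\smallskip\noindent(d) Finally, join $q$ to $p$ by the maps $p_n(x,s\beta(v))$, keeping $W_{0,0}=\langle v,w\rangle+Q^++g$ fixed. At an intersection point, $v=\partial_wW_{0,0}=0$, so the $s$-derivative of the map vanishes there. Lemma~\ref{lem:tame} now gives
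\[
e[q,W_{0,0}]\le L,\qquad e[q,W_{0,0}-g]\le2L.
\]
In $T^*V$, the graph of the differential of $\langle v,w\rangle+Q^+$ is a Lagrangian subspace transverse to $0_V$. So the first inequality is the displayed assertion, and the second gives $\est(A,B)\le2L$. Replacing $\mathbb C^m$ by $T^*S^m$ as in the proof of Lemma~\ref{lem:stab}(ii), we deduce $\egr(A,B)\le L$ from the first.
\end{proof}

\subsection{The formula for the stabilized energy}

\begin{theorem}\label{thm:formula}
Set $\sigma=\sup\{d_\one(Y,0)\mid Y\in\cY_\one(A,B)\}$. The supremum is attained, and
\[
d_R(Y,0)\le\sigma=\egr(A,B)\le\est(A,B)\le2\sigma
\]
for every $R$ and every $Y\in\cY_R(A,B)$.
\end{theorem}

\begin{proof}
Traces are closed under direct sums, so the supremum is attained. Lemma~\ref{lem:stab} gives $d_R(Y,0)\le\egr\le\est$, and in particular $\sigma\le\egr$. We may assume that $\sigma$ is finite. Let $\sigma<c<L$. By Proposition~\ref{prp:displace}, it remains to show that $\mathfrak e_{-c}=0$ for some choice of $(n,\beta,h)$ in Subsection~\ref{ss:test}. Suppose not.

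\smallskip\noindent(a) For each $n$, choose closed neighborhoods $U_{n,1}\supset U_{n,2}\supset\cdots$ of $Z_n$, proper over $M_n$, with intersection $Z_n$. Take $U_{0,1}$ compact. For $j\ge1$, perform the construction of Subsection~\ref{ss:test} on $M_j$ with $\beta=\mathrm{id}$ near $\{|v|\le j\}$. Choose $\supp h$ so close to $Z$ that, for every $n\le j$, its restriction to $M_n\cap\{|v|\le j\}$ lies in $U_{n,j}$. Let $\cG_j$ be the resulting test sheaf, shifted so that its Euler classes have degree $0$. Define
\[
\cF_n=\colim_{l}\prod_{j\ge l}\cG_j|_{M_n},\qquad Y=\colim_l\prod_{j\ge l}\Tr\cG_j .
\]
The products are killed by $\tau_{L+1}$, so they lie in the Tamarkin category by (T2). By \eqref{eq:G} and Proposition~\ref{prp:SS}(i), we have $\cF_n\in\cD_{Z_n}(M_n;\one)$.

The inclusion $i\colon M_0\times\bR\to M_n\times\bR$ is non-characteristic for the products and for their factors. On these sheaves $i^{-1}$ is a shift of $i^!$, so it commutes with the products. The restrictions are supported over a fixed compact subset of $M$, so $\int_M$ commutes with the products too. Hence $\Tr\cF_n\simeq Y$ for all $n$, and $Y$ is a trace.

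\smallskip\noindent(b) Fix $0<\eps<c-\sigma$. By (T3), the class $\mathfrak e_{-\eps}$ gives a section of $\Tr\cG_j$ over $(-\infty,-\eps)$ with germs $\mathfrak e_t$. These germs are non-zero for $t\in[-c,-\eps)$, since they map to $\mathfrak e_{-c}\ne0$. Together the sections define a section of $Y$. Its germ at $t$ could vanish only if all but finitely many of them vanished near $t$. So its germs on $[-c,-\eps)$ are non-zero. By (T3), $d_\one(Y,0)\ge c-\eps>\sigma$, a contradiction.
\end{proof}

\section{An example}\label{sec:example}

Our example is a product. The first factor produces the gap between $d_R$ and $\hat d_R$ when $2$ is invertible. The second factor forces $2$ to be invertible on all traces.

Let $K$ be the Klein bottle $(\bR\times\bR/2\bZ)/\!\sim$, where $(\theta,x)\sim(\theta+1,-x)$. Let $\varpi\colon\tilde K\to K$ be its orientation cover, and set
\[
B_K=\{(\theta,x;0,\xi)\mid|x|\le\tfrac12,\ |\xi|\le1\}\subset T^*K.
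\]
Take a simply connected closed $5$-manifold with $H_2\simeq(\bZ/3)^2$; see \cite{Smale}. Removing two open balls gives a manifold $C$ with boundary spheres $\partial_\pm C$. The group $H_*(C,\partial_+C;\bZ)$ is $(\bZ/3)^2$, in degree $2$. Let $M'$ be obtained by joining $\partial_+C$ to $\partial_-C$ with a neck $[0,1]\times S^4$, whose coordinate $\rho$ is $0$ on $\partial_+C$. Let $\alpha$ be a smooth closed $1$-form that vanishes on $C$ and equals $a(\rho)\,d\rho$ on the neck, where $a>0$ on $(0,1)$ and $\int a=2$. We set
\[
M=K\times M',\qquad A=0_M,\qquad B=B_K\times\Gamma_\alpha.
\]

\subsection{The torsion bounds}

\begin{lemma}\label{lem:moore}
Let $\cF\in\cD_{\Gamma_\alpha}(M';\one)$ and $t_0\in\bR$. Then $\mu_{t_0}(\int_{M'}\cF)$ is the cohomology of $(C,\partial_+C)$ with coefficients in a locally constant sheaf with stalks $\mu_{t_0}(\cF|_z)$, where $z\in C\setminus\partial_+C$. In particular, $2$ is invertible on $\int_{M'}\cF$.
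\end{lemma}

\begin{proof}
Since $M'$ is compact, $\mu_{t_0}(\int_{M'}\cF)$ is the spectrum of sections of $\mathcal M=(\Gamma_{\{t\ge t_0\}}\cF)|_{t=t_0}$. On a small coordinate box $O$ around a point $z$, write $\alpha=df$ with $f(z)=0$. By Proposition~\ref{prp:SS}(v), $\cF$ is there the inverse image of $\cF|_z$ under $t+f$. This map sends $O\times(-\infty,t_0)$ onto $(-\infty,t_0+\sup_Of)$ with contractible fibers.

If $\sup_Of>0$ for all $O$, it follows that $\mathcal M_z=0$. The remaining points are those of $C\setminus\partial_+C$, and there $\mathcal M$ is locally constant with stalks $\mu_{t_0}(\cF|_z)$. This proves the first assertion. As $C$ is simply connected, the Atiyah--Hirzebruch spectral sequence shows that $2$ is invertible on every $\mu_{t_0}(\int_{M'}\cF)$. Now apply (T1) to the cone of $2$.
\end{proof}

\begin{lemma}\label{lem:one}
Every $Y\in\cY_\one(A,B)$ satisfies $d_\one(Y,0)\le1$.
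\end{lemma}

\begin{proof}
Write $Y=\int_M\cF$ with $\cF\in\cD_B(M;\one)$. Let $\tilde Y$ be the integral of the inverse image of $\cF$ on $\tilde K\times M'$. There are functions $f(x)$ on $\tilde K$ with $f'>1$ on $[-\frac12,\frac12]$ and oscillation arbitrarily close to $1$. Translation by $df$ displaces the lift of $B$ from the zero-section. So $d_\one(\tilde Y,0)\le1$ by Example~\ref{eg:trace}(ii) and Theorem~\ref{thm:length}.

Pull-back and transfer give morphisms $Y\to\tilde Y\to Y$. The double cover comes from the circle $\bR_\theta/\bZ$, so their composite is multiplication by a stable cohomotopy class $\nu$ of this circle. It restricts to $2$ at a point, whence $(\nu-2)^2=0$. By Lemma~\ref{lem:moore}, applied to the direct image of $\cF$ on $M'$, the number $2$ is invertible on $Y$. So $\nu$ is invertible on $Y$, and $Y$ is a retract of $\tilde Y$.
\end{proof}

\subsection{The length bound}

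Let $\bfk=\mathbb F_3$, and consider the differential graded algebra
\[
R=\bigoplus_{j\in\bZ}\bfk_{[-j,\infty)}\,\gamma^j,\qquad\deg\gamma=-1,\qquad d\gamma^j=\begin{cases}\gamma^{j-1}&(j\text{ odd}),\\0&(j\text{ even})\end{cases}
\]
in $\cD(\pt;\bfk)$. Thus $\gamma$ is a null-homotopy of $\tau_1$ whose square is invertible. Call an $R$-module \emph{sparse} if, over $\bfk$, it is a non-zero direct sum of degree shifts of the sheaves $\bfk_{[2i-1,2i)}$ with $i\in\bZ$. The module $R$ is sparse.

Suppose that $0\ne Y'\in\cD(\pt;\bfk)$ and $\mu_t(Y')=0$ for $t\notin2\bZ$. Then $\bfk_{[0,1)}\star Y'\simeq\bigoplus_i\bfk_{[2i,2i+1)}\otimes\mu_{2i}(Y')$. Hence convolution with such a $Y'$ preserves sparseness.

\begin{lemma}\label{lem:sparse}
A sparse module $Y$ satisfies $\hat d_R(Y,0)\ge2$.
\end{lemma}

\begin{proof}
Put $b(X)=d_\bfk(X,0)$. This is also the infimum of the $c$ for which $\tau_c$ vanishes on the cohomology of all stalks of $X$. Indeed, $X$ is within distance $\eps$ of a complex that is constant on each $[i\eps,(i+1)\eps)$. Such a complex is a complex of representations of a linear quiver. These form a hereditary category, so the complex is the sum of its shifted cohomology sheaves.

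\smallskip\noindent(a) Let $X$ be an $R$-module with $b(X)<1$. We show that $X\simeq T_1X[-1]$ over $\bfk$. Represent $\bigoplus_a\mathrm{RHom}_\bfk(X,T_aX)$ by a differential graded algebra over the commutative ring spanned by the $\tau_a$. The module structure gives an element $\gamma$ with $d\gamma=\tau_1$ and $[\gamma^2]$ invertible. Choose $c<1$ and $\xi$ with $d\xi=\tau_c$. Then $z=\gamma-\tau_{1-c}\,\xi$ is a cycle, and
\[
z^2=\gamma^2+\tau_{1-c}\bigl(\tau_{1-c}\,\xi^2-\gamma\xi-\xi\gamma\bigr).
\]
The expression in parentheses is a cycle, and $[\tau_{1-c}]$ is central and nilpotent. So $[z]$ is invertible, as required.

\smallskip\noindent(b) For such an $X$ we have $d_\bfk(X,Y)\ge b(X)$. To see this, suppose that $X$ and $Y$ are $(a,a')$-interleaved. On the stalk $X_t$, the morphism $\tau_{a+a'}$ factors through $Y_{t-a}$, which is zero for $t\in[a,a+1)+2\bZ$. By (a), the set of $t$ for which $\tau_{a+a'}$ vanishes on $H^*(X_t)$ is invariant under translation by $1$. It is therefore all of $\bR$, and $b(X)\le a+a'$.

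\smallskip\noindent(c) Take a sequence from $Y$ to $0$ with steps at most $\eps$, as in Definition~\ref{def:length}. We have $b(Y)=1$ and $d_\bfk\le d_R$. The first term $X$ with $b(X)<1$ therefore has $b(X)\ge1-\eps$. The part of the sequence after $X$ has length at least $b(X)$. By (b), so does the part before $X$. The total length is at least $2-2\eps$.
\end{proof}

\begin{lemma}\label{lem:exists}
The class $\cY_R(A,B)$ contains a sparse module.
\end{lemma}

\begin{proof}
Left multiplication by $\gamma$ is a null-homotopy of $\tau_1$ on the right module $R$. Hence $\bfk_{[0,1)}\star R\simeq R\oplus T_1R[-1]$ as $R$-modules. On the M\"obius band $\{|x|<1\}\subset K$ and on its double cover, respectively, set
\[
\cL=R\oplus\bigl(T_1R[-1]\otimes\mathrm{or}_K\bigr),\qquad G_+=\bfk_{\{0\le t<\min(x+1/2,\,1)\}}\star R .
\]
There is a natural morphism $G_+\to\bfk_{[0,1)}\star R\simeq\varpi^{-1}\cL$. Let $G_K$ be the cone of its adjoint $\varpi_!G_+\to\cL$. Where $|x|>\frac12$, one of the two local summands of $\varpi_!G_+$ is zero and the other maps isomorphically to $\cL$. So $G_K$ vanishes there, and we extend it by zero to $K$. It is built from epigraphs of $1$-Lipschitz functions of $x$, so $G_K\in\cD_{B_K}(K;R)$.

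We compute $\int_KG_K$ over the closed band $|x|\le\frac34$. There $G_+$ contributes nothing, since half-open intervals have no compactly supported cohomology. The second summand of $\cL$ contributes nothing either, since $2\ne0$ in $\bfk$. Thus $\int_KG_K\simeq R\otimes H^*(S^1;\bfk)$ is sparse.

On the infinite cyclic cover of $M'$, let $f$ be a primitive of $\alpha$ with even values on the copies of $C$. Let $G'\in\cD_{\Gamma_\alpha}(M';\bfk)$ be the proper direct image of $\bfk_{\{t+f\ge0\}}$, and put $Y'=\int_{M'}G'$. By Lemma~\ref{lem:moore}, $\mu_t(Y')$ is $H^*(C,\partial_+C;\bfk)\ne0$ for $t\in2\bZ$ and is zero otherwise. The external convolution of $G_K$ and $G'$ lies in $\cD_B(M;R)$, and its integral $(\int_KG_K)\star Y'$ is sparse. It is a trace by Example~\ref{eg:trace}(ii).
\end{proof}

\begin{theorem}\label{thm:example}
For this pair, $\egr(A,B)=1$. For a sparse trace $Y$ and every closed connected $N$,
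\[
\hat d_R(Y,0)=\est(A,B)=e(A\times0_N,B\times0_N)=e(A,B)=2.
\]
\end{theorem}

\begin{proof}
A sparse trace $Y$ exists by Lemma~\ref{lem:exists}, and $d_R(Y,0)\ge1$. So $\egr(A,B)=1$ by Lemma~\ref{lem:one} and Theorem~\ref{thm:formula}.

If all critical values of $g\in C^\infty(N)$ are even integers, then $Y\star Y_g$ is sparse. By Lemma~\ref{lem:stab}(i), Theorem~\ref{thm:length} and Lemma~\ref{lem:sparse}, we get $e(A\times0_N,B\times\Gamma_{dg})\ge2$. This covers $g=0$, and it gives $\est(A,B)\ge2$ by Lemma~\ref{lem:stab}(ii). Thus all four numbers lie between $2$ and $e(A,B)$.

It remains to show $e(A,B)\le2$. Let $\lambda>1$. Define $f$ on the band $|x|\le\frac12$ of $K$ by moving, as $\theta$ runs over $[0,1]$, along straight segments from $\lambda x$ to $\lambda^2-\lambda x$ and then to $-\lambda x$. Use a smooth parametrization that is stationary exactly at these three functions and flat there. Inside the first segment $\partial_\theta f>0$, and at all other times $|\partial_xf|=\lambda>1$. So $\Gamma_{df}$ misses $B_K$. The function $f$ extends to $K$ with oscillation arbitrarily close to $\lambda^2+\lambda$. Letting $\lambda\to1$ completes the proof.
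\end{proof}

\end{document}
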